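\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\one}{\mathbf{1}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\onu}{\overline{\nu}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\FSexp}{FSexp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ptr}{ptr}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\db}{\mathrm{db}}

\numberwithin{equation}{section}
\newtheorem*{mainA}{Theorem A}
\newtheorem*{mainB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Total Frobenius-Schur Indicators without the Drinfeld Double}
\author{Claude}
\date{Autonomous unpublished manuscript}

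\begin{abstract}
Liu and Ng showed that the total Frobenius-Schur indicators of a semisimple quasi-Hopf algebra $H$ are non-negative integers subject to a divisibility relation, and that they have a positive lower bound when $H$ is a Hopf algebra. We prove both theorems by linear algebra, without the Drinfeld double or the center. Up to a fixed factor, the total indicator of a module $V$ is the multiplicity of the eigenvalue $1$ of an explicit operator. For a Hopf algebra one can take the operator $h\otimes v\mapsto h_1\otimes h_2v$ on $H\otimes V$, and the lower bound holds because it fixes $1\otimes V$.
\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a finite-dimensional semisimple quasi-Hopf algebra over $\BC$, and $\Rep(H)$ the monoidal category of its finite-dimensional modules. It can be hard to tell whether $\Rep(H)$ is also the representation category of an ordinary Hopf algebra, so one looks for numerical invariants which rule this out.

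The Frobenius-Schur indicators $\nu_n(V)$, $n\ge 1$, are a source of such invariants. They were defined for Hopf algebras in \cite{LM}, studied in depth in \cite{KSZ}, and extended to pivotal categories in \cite{NS2}. The least $N\ge1$ with $\nu_N(V)=\dim V$ for every $V$ is the Frobenius-Schur exponent $\FSexp(H)$, and it is a period of all the indicator sequences \cite{NS1}. Liu and Ng \cite{LN} introduced the \emph{total indicator}
$$
\onu(V)=\sum_{n=1}^{N}\nu_n(V),\qquad N=\FSexp(H),
$$
and proved the following two theorems.

\begin{mainA}
If $H$ is a semisimple quasi-Hopf algebra over $\BC$ and $V\in\Rep(H)$, then $\onu(V)$ is a non-negative integer, and $N$ divides $(\dim H)\,\onu(V)$.
\end{mainA}

\begin{mainB}
If $H$ is a semisimple Hopf algebra over $\BC$ and $V\in\Rep(H)$, then
$$
\onu(V)\ge \frac{N\dim V}{\dim H}.
$$
Thus $\onu(V)>0$ unless $V=0$.
\end{mainB}

Both proofs in \cite{LN} start from the theorems of Ng and Schauenburg \cite[Thms.~4.1 and 5.5]{NS1} which express $\nu_n(V)$ and $N$ through the twist of the center of $\Rep(H)$. These rest in turn on M\"uger's structure theory of the center \cite{Mu} and on Vafa's theorem \cite{Va}. The proof of Theorem B also uses a braided equivalence between $\Rep(D(H))$ and $\Rep(D(H^*))$, its compatibility with twists, the self-duality and the trivial twist of the induced unit object, and a freeness theorem for a tensor product of induced modules. We know of no other proof in the literature.

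The proofs given here use none of these results. Theorem B comes from the operator
$$
C_V:H\otimes V\to H\otimes V,\qquad h\otimes v\mapsto h_1\otimes h_2v .
$$
The trace of $C_V^n$ is $(\dim H)\,\nu_n(V)$. Averaging over a period shows that $(\dim H)\,\onu(V)/N$ is the multiplicity of the eigenvalue $1$, and $C_V$ fixes $1\otimes V$. For Theorem A we replace $C_V$ by an operator $T_V$ which makes sense for quasi-Hopf algebras. We compute the traces of its powers, and we show by a determinant calculation that its eigenvalues are roots of unity. So the finiteness of $N$ and the periodicity of the indicators, which are quoted in \cite{LN}, are proved along the way. We quote only the facts which go with the definition of the indicators, and the identity $S^2=\id$ for semisimple Hopf algebras.

Both operators have appeared before. The trace formula for $C_V$ is a form of the ``second formula'' of Kashina, Sommerh\"auser and Zhu \cite[3.2]{KSZ}. The operator $T_V$ is a form of the element $t$ of Ocneanu's tube algebra considered in \cite{Iz,Mu,NS1}. Our Lemma \ref{l:trace} is the counterpart of \cite[Thm.~4.1]{NS1}, and its proof ends with the same diagram as that of \cite[Lem.~3.2]{NS1}. The use of determinants goes back to Vafa \cite{Va}, and in combination with the regular module to Etingof and Gelaki \cite{EG,Et}. Rotations like those of Lemma \ref{l:roots} occur in \cite{NS3} and in the theory of trace functors \cite[Sect.~4]{Ka}. As far as we know, three steps are new: the direct evaluation of $\Tr(T_V^n)$, the comparison of three rotations which takes the place of a braiding in the determinant argument, and the deduction of Theorem B from the fixed subspace $1\otimes V$.

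Section 2 sets up the notation and proves Theorem A. Section 3 proves Theorem B. It takes from Section 2 only the fact that $N$ is a period of the indicators, and can be read first.

\section{Total indicators as multiplicities}

In this section $H$ is a semisimple quasi-Hopf algebra of dimension $D$, $\CC=\Rep(H)$, and $\Irr(\CC)$ is a set of representatives of the simple modules.

Indicators are taken with respect to the canonical pivotal structure of $\CC$ \cite[Sect.~8]{ENO}. For this structure the left and right pivotal traces agree, and their common value $\ptr$ satisfies $\ptr(\id_X)=\dim X$. Every pivotal category is equivalent to a strict one, with the same indicators \cite[Thm.~2.2 and Cor.~4.4]{NS2}. We therefore omit associators and take $X^{**}=X$. We write $XY$ for $X\otimes Y$ and $X^n$ for $X^{\otimes n}$. For a morphism $f$ we write $Xf$ and $fX$ for $\id_X\otimes f$ and $f\otimes\id_X$. Composition in $\CC$ is always shown by $\circ$. The duality morphisms are $\ev_X:X^*X\to\one$ and $\db_X:\one\to XX^*$.

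By definition, $\nu_n(V)$ is the trace of the rotation
$$
E:\CC(\one,V^n)\to\CC(\one,V^n),\qquad E(a)=\ev_VV^{n}\circ V^*aV\circ\db_{V^*}.
$$
A full turn is the identity, $E^n=\id$, so $\nu_n(V)$ is an algebraic integer \cite[Thm.~5.1]{NS2}. If $\{a_k\}$ is a basis of $\CC(\one,V^n)$ and $\{b_k\}$ is the dual basis of $\CC(V^n,\one)$, the definition reads
\begin{equation}\label{eq:nu}
\nu_n(V)=\sum_k b_k\circ E(a_k)=\sum_k\ptr(Vb_k\circ a_kV).
\end{equation}

Let $R$ be the regular module, so that $\dim\CC(R,Y)=\dim Y$. For any endomorphism $u$ of $Y$,
\begin{equation}\label{eq:R}
\text{the operator $f\mapsto u\circ f$ on $\CC(R,Y)$ has trace $\ptr(u)$.}
\end{equation}
Indeed, both traces are sums over the diagonal blocks of $u$, and on a simple object $u$ is a scalar. Also $R^2\cong R^{\oplus D}$, because $\dim\CC(R^2,Y)=\dim\CC(R,R^*Y)=D\dim Y$ for all $Y$.

For $V\in\CC$, let $W(V)$ be the coend $\int^{X}\CC(XR,VX)$. This is the vector space spanned by symbols $[X,f]$, where $X\in\CC$ and $f:XR\to VX$, which are linear in $f$ and subject to the relations
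\begin{equation}\label{eq:rel}
[Y,\,Vu\circ h]=[X,\,h\circ uR]\qquad\text{for } u:X\to Y,\quad h:YR\to VX .
\end{equation}
Setting $W(v)[X,f]=[X,vX\circ f]$ makes $W$ a linear functor. If $Y$ is a direct sum of objects $X_i\in\Irr(\CC)$ with injections $q_i$ and projections $p_i$, then \eqref{eq:rel} gives
\begin{equation}\label{eq:dec}
[Y,f]=\sum_i\,[X_i,\;Vp_i\circ f\circ q_iR].
\end{equation}
Conversely, the right side of \eqref{eq:dec}, read in the direct sum below, respects \eqref{eq:rel} for the same reason that $\Tr(PQ)=\Tr(QP)$ for matrices. Hence
\begin{equation}\label{eq:W}
W(V)=\bigoplus_{X\in\Irr(\CC)}\CC(XR,VX)\cong\bigoplus_{X\in\Irr(\CC)}\CC(R,X^*VX).
\end{equation}
In particular $\dim W(V)=\sum_X(\dim X)^2\dim V=D\dim V$. Our operator is simply tensoring with $V$:
$$
T_V:W(V)\to W(V),\qquad T_V[X,f]=[VX,Vf].
$$
It is well defined, since tensoring a relation \eqref{eq:rel} with $V$ gives another such relation.

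\begin{lemma}\label{l:nat}
The operator $T_V$ is natural in $V$ and invertible.
\end{lemma}

\begin{proof}
Let $f:XR\to VX$ and $v:V\to U$. By \eqref{eq:rel},
\begin{align*}
T_UW(v)[X,f]&=[UX,\,UvX\circ Uf]=[VX,\,Uf\circ vXR]\\
&=[VX,\,vVX\circ Vf]=W(v)T_V[X,f].
\end{align*}
Next put $u=\db_VX:X\to VV^*X$ and $h=\ev_VX\circ V^*f:V^*XR\to X$. Then
$$
T_V[V^*X,\,u\circ h]=[VV^*X,\,Vu\circ Vh]=[X,\,Vh\circ uR]=[X,f].
$$
So $T_V$ is surjective, and therefore invertible.
\end{proof}

\begin{lemma}\label{l:trace}
$\Tr(T_V^n)=D\,\nu_n(V)$ for all $n\ge1$.
\end{lemma}

\begin{proof}
Put $A=V^n$, so that $AV=VA$ and $T_V^n[X,f]=[AX,Af]$. Fix $X\in\Irr(\CC)$ and decompose $AX$ into simple objects. By \eqref{eq:dec}, the diagonal block of $T_V^n$ on $\CC(XR,VX)$ is the sum of the operators
$$
L_{p,q}:f\mapsto Vp\circ Af\circ qR,
$$
where $q:X\to AX$ and $p:AX\to X$ run over the injections and projections of the copies of $X$.

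Let $\tilde q:X^*\to X^*A$ correspond to $q$ by duality, so that $\tilde qX\circ\db_{X^*}=X^*q\circ\db_{X^*}$. The isomorphism $f\mapsto X^*f\circ\db_{X^*}R$ of \eqref{eq:W} turns $L_{p,q}$ into composition with the endomorphism $X^*Vp\circ\tilde qVX$ of $X^*VX$. By \eqref{eq:R}, $\Tr(L_{p,q})$ is the pivotal trace of this endomorphism. As left and right traces agree, we may compute it by closing the strand $X$ on the right and the strand $X^*$ on the left. This gives
$$
\Tr(L_{p,q})=\ptr(V\bar p\circ\bar qV),
$$
where $\bar p:A\to\one$ and $\bar q:\one\to A$ are the partial traces of $p$ and $q$ over $X$:
$$
\bar p=\ev_{X^*}\circ pX^*\circ A\,\db_X,\qquad \bar q=A\,\ev_{X^*}\circ qX^*\circ\db_X .
$$

Now write $A=\one^{\oplus r}\oplus B$ with $\CC(\one,B)=0$, and let $a_k$, $b_k$ be the injections and projections of the copies of $\one$. Choose the decomposition of $AX$ to refine $X^{\oplus r}\oplus BX$. For a copy of $X$ inside $BX$, the morphism $\bar q$ factors through $B$, so it is zero. The other copies have $q=a_kX$ and $p=b_kX$, so that $\bar q=(\dim X)a_k$ and $\bar p=(\dim X)b_k$. By \eqref{eq:nu}, the block has trace $(\dim X)^2\nu_n(V)$. Summing over $X$ proves the lemma.
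\end{proof}

The next lemma is needed only to show that $N$ exists and is a period of the indicators.

\begin{lemma}\label{l:roots}
Every eigenvalue $\lambda$ of $T_V$ is an eigenvalue of $T_R$, and is a root of unity.
\end{lemma}

\begin{proof}
By Lemma \ref{l:nat}, $\lambda\neq0$ and $G(U)=\ker(T_U-\lambda)$ is a linear subfunctor of $W$. Since $V$ is a summand of a free module, $e=\dim G(R)$ is positive. This is the first assertion.

Define an operator $\rho_n$ on $W(R^n)$ by $\rho_n[X,f]=[RX,Rf]$. Directly from the definitions,
\begin{equation}\label{eq:rho}
\rho_n^{\,n}=T_{R^n}\qquad\text{and}\qquad W(Ru)\,\rho_{n+1}=\rho_n\,W(uR)\quad\text{for } u:R^n\to R^{n-1}.
\end{equation}
Thus $\rho_n$ commutes with $T_{R^n}$. From now on we restrict it to $G(R^n)$, which has dimension $eD^{n-1}$. Its determinant $\delta_n$ on this space satisfies
\begin{equation}\label{eq:det}
\delta_n^{\,n}=\lambda^{eD^{n-1}}.
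\end{equation}

Let $\mu_1,\dots,\mu_D:R^2\to R$ be the components of an isomorphism $R^2\cong R^{\oplus D}$. Both $(R\mu_k)_k$ and $(\mu_kR)_k$ are isomorphisms $R^3\to(R^2)^{\oplus D}$. So there is an automorphism $g$ of $R^3$ with $R\mu_k=\mu_kR\circ g$ for all $k$. For $n\ge 2$, taking $u=\mu_kR^{n-2}$ in \eqref{eq:rho} gives
$$
G(\mu_kR^{n-1})\,G(gR^{n-2})\,\rho_{n+1}=\rho_n\,G(\mu_kR^{n-1})\qquad\text{for all } k.
$$
Hence $G(gR^{n-2})\rho_{n+1}$ is similar to $\rho_n^{\oplus D}$. Likewise the maps $G(R^3\mu_k)$ show that $G(gR^2)$ is similar to $G(gR)^{\oplus D}$. With $\gamma=\det G(gR)$, the cases $n=3$ and $n=4$ yield
$$
\gamma\,\delta_4=\delta_3^{D}\quad\text{and}\quad\gamma^D\delta_5=\delta_4^{D},
\qquad\text{so}\qquad \delta_3^{D^2}\delta_5=\delta_4^{2D}.
$$
Raise the last equation to the power $60$ and apply \eqref{eq:det}. The result is $\lambda^{(20+12)eD^4}=\lambda^{30eD^4}$, that is, $\lambda^{2eD^4}=1$.
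\end{proof}

\begin{proposition}\label{p:mult}
The exponent $N=\FSexp(H)$ is finite, and $\nu_{n+N}(V)=\nu_n(V)$ for all $n\ge1$ and $V\in\CC$. If $m(V)$ is the algebraic multiplicity of $1$ as an eigenvalue of $T_V$, then
\begin{equation}\label{eq:mult}
D\,\onu(V)=N\,m(V).
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{l:trace}, $D\nu_n(V)=\sum_\lambda\lambda^n$, where $\lambda$ runs over the $D\dim V$ eigenvalues of $T_V$, counted with multiplicity. By Lemma \ref{l:roots}, these lie in a finite set of roots of unity which does not depend on $V$. So $\nu_n(V)=\dim V$ exactly when all the $\lambda^n$ equal $1$. It follows that $N$ is finite, that $\lambda^N=1$ for every $\lambda$, and that $N$ is a period. Finally, $\sum_{n=1}^N\lambda^n$ equals $N$ for $\lambda=1$ and vanishes for every other $N$-th root of unity.
\end{proof}

\begin{proof}[Proof of Theorem A]
By \eqref{eq:mult}, the algebraic integer $\onu(V)$ is rational and non-negative. It is therefore a non-negative integer, and \eqref{eq:mult} shows that $N$ divides $D\,\onu(V)$.
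\end{proof}

\section{Proof of Theorem B}

Now let $H$ be a semisimple Hopf algebra of dimension $D$, with counit $\varepsilon$ and antipode $S$. Then $S^2=\id$ \cite{LR1,LR2}. Let $\Lambda$ be the unique left integral of $H$ with $\varepsilon(\Lambda)=1$. We use Sweedler's notation and put $h^{[n]}=h_1h_2\cdots h_n$. The indicators of a module $V$ with character $\chi_V$ are
$$
\nu_n(V)=\chi_V(\Lambda^{[n]}).
$$
This is their original definition \cite{LM}, and it agrees with the one in Section 2 by \cite[Cor.~2.3]{KSZ}. Recall the operator $C_V(h\otimes v)=h_1\otimes h_2v$ on $H\otimes V$. We include a proof of its trace formula (cf.\ \cite[3.2]{KSZ}). The first step is the classical fact that the regular character of $H^*$ is an integral of $H$ (cf.\ \cite{LR1,LR2}).

\begin{lemma}\label{l:hopf}
$\Tr(C_V^n)=D\,\nu_n(V)$ for all $n\ge1$.
\end{lemma}

\begin{proof}
For $\varphi\in H^*$ put $P_\varphi(h)=h_1\varphi(h_2)$, and define $t\in H$ by $\varphi(t)=\Tr(P_\varphi)$ for all $\varphi$. For $a\in H$ we have $h_1\varphi(ah_2)=S(a_1)P_\varphi(a_2h)$. Take the traces of both sides as operators in $h$. Since the trace is cyclic, and $a_2S(a_1)=\varepsilon(a)1$ by $S^2=\id$, we get $\varphi(at)=\varepsilon(a)\varphi(t)$. So $t$ is a left integral. As $\varepsilon(t)=\Tr(\id_H)=D$, we have $t=D\Lambda$.

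By induction, $C_V^n(h\otimes v)=h_1\otimes (h_2)^{[n]}v$. The partial trace of this operator over $V$ is $P_\varphi$ with $\varphi(h)=\chi_V(h^{[n]})$. Hence $\Tr(C_V^n)=\varphi(t)=D\,\nu_n(V)$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $m_\lambda$ be the algebraic multiplicity of $\lambda$ as an eigenvalue of $C_V$. Since $N$ is a period of the indicators (Proposition \ref{p:mult}), Lemma \ref{l:hopf} gives $\sum_\lambda m_\lambda(\lambda^N-1)\lambda^n=0$ for all $n\ge1$. By Vandermonde's determinant, every non-zero eigenvalue satisfies $\lambda^N=1$. Therefore
$$
D\,\onu(V)=\sum_\lambda m_\lambda\sum_{n=1}^N\lambda^n=N\,m_1 .
$$
Since $C_V(1\otimes v)=1\otimes v$ for all $v\in V$, we have $m_1\ge\dim V$.
\end{proof}

\begin{remark}
For a Hopf algebra, $N$ is known to equal the exponent of $H$, that is, the least $n\ge 1$ with $h^{[n]}=\varepsilon(h)1$ for all $h$ (see \cite{EG} and \cite[Sect.~5]{NS1}). If $N$ is described in this way, then $C_V^N=\id$ is immediate from the formula for $C_V^n$, and the proof of Theorem B needs nothing from Section 2.
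\end{remark}

\begin{example}
Let $H$ be the group algebra of a finite group $\Gamma$. Then $C_V(x\otimes v)=x\otimes xv$ for $x\in\Gamma$, and so
$$
\onu(V)=\frac{N}{|\Gamma|}\sum_{x\in\Gamma}\dim\{v\in V\mid xv=v\}.
$$
The bound of Theorem B is the term $x=1$. It is attained exactly when no other element of $\Gamma$ fixes a non-zero vector. This happens for the $2$-dimensional simple module of the quaternion group of order $8$, where $\onu(V)=4\cdot2/8=1$, in agreement with the table in \cite[Sect.~3]{LN}.
\end{example}

\end{document}
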